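# Exact asymptotics of the classification error in non-binary stochastic block models with many communities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a homogeneous stochastic block model with $N$ nodes, $K$ blocks, and interaction distributions on an arbitrary measurable space. For bounded $K$, Avrachenkov, Dreveton and Leskelä determined the exponent of the minimum classification error. We determine the error itself, up to a factor $1+o(1)$: it equals the error of an oracle that knows all labels but one. The number of blocks may grow almost linearly in $N$. The exponent is then of Gallager type, and involves Rényi divergences of all orders between $1/2$ and $1$. This yields the sharp threshold for strong consistency for all $K\ll N/\log N$, with no assumption on the interaction distributions. Under a continuity assumption, the oracle formula holds down to an all-or-nothing transition. For bounded or slowly growing $K$, a polynomial-time algorithm attains the minimum error, again without regularity assumptions.

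## 1 Introduction

Interactions in a network are often recorded as counts, weights or time series. The stochastic block model (SBM) describes such data by letting a node pair interact according to a distribution $f$ if the nodes share a community, and according to $g$ otherwise. Community recovery is the task of inferring the communities from one observation per pair.

Avrachenkov, Dreveton and Leskelä [1] analysed this task for general $f$ and $g$. Let $n=N/K$ be the mean block size and $I$ the Rényi divergence of order $1/2$ between $f$ and $g$. For bounded $K$, their main theorem places the threshold for strong consistency at $nI=\log N$. It also shows that the minimum classification error is $e^{-(1+o(1))nI}$ when $n^{-1}\ll I\ll1$.

Three questions remain. The error formula leaves a factor $e^{o(nI)}$ undetermined. It does not cover networks with many communities. Finally, the polynomial-time algorithm of [1] needs control of Rényi divergences of order $3/2$, and relaxing this is posed there as an open problem. This article addresses all three.

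### 1.1 Related work

For binary interactions, Zhang and Zhou [24] obtained the error exponent when $nI\gg\log K$, and Gao et al. [6] attained it by a leave-one-out refinement. Labelled and weighted interactions are treated in [13, 22, 23]. For binary models with fixed $K$, the oracle error is attained up to a constant factor in [25, 26], and variational EM attains its exponent [14]. For two binary blocks, Mossel, Neeman and Sly [16] gave a necessary and sufficient condition for exact recovery.

With many blocks, Chen and Xu [3] located the binary exact recovery threshold up to constant factors. Sharp results for semidefinite programming with $K\asymp\log N$ appear in [9]. Banks et al. [2] bounded the detection threshold of sparse binary models with a large fixed $K$. Hajek, Wu and Xu [10] found sharp thresholds for a single hidden community; see also the survey [21]. Other hidden weighted graphs are studied in [11].

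### 1.2 Main contributions

1. We prove that the minimum classification error is asymptotically equal to the oracle error. We compute its exponent, including in the regime $nI\asymp\log K$, where it differs from $nI$.
2. We find the threshold for strong consistency for arbitrary $f,g$ and all $K\ll N/\log N$. For $K\le N^{1-\Omega(1)}$ we give a necessary and sufficient condition, valid also inside the critical window.
3. For $K\gg1$ we prove an all-or-nothing transition, which shows that the constant in our main hypothesis is optimal.
4. For $NI\gg K^4$ we attain the minimum error in polynomial time, with no condition on higher-order divergences.

### 1.3 Outline

Section 2 sets up the model. Sections 3 and 4 state the results for general and temporal SBMs. Section 5 compares results and methods with earlier work, and Section 6 lists what remains open. Proofs are in Appendices A–D.

## 2 Model description and notations

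### 2.1 General stochastic block model

The labels $\sigma(1),\dots,\sigma(N)$ are independent and uniform on $[K]$, where $K\ge2$. The blocks are $C_k=\sigma^{-1}(k)$, and $n=N/K$. Let $f,g$ be known probability densities with respect to a sigma-finite measure on a space $\mathcal S$. Given $\sigma$, the interactions $X_{ij}=X_{ji}$, $i<j$, are independent, with density $f$ if $\sigma(i)=\sigma(j)$ and $g$ otherwise.

For $V\subset[N]$, we write $\sigma_V$ and $X_V$ for the restrictions to $V$, and $X_{iV}=(X_{ij})_{j\in V}$. For $C\subset V$, define a density on $\mathcal S^V$ by
$$P_C(x)=\prod_{j\in C}f(x_j)\prod_{j\in V\setminus C}g(x_j).$$
If $i\notin V$, then given $(\sigma_V,X_V)$ the label $\sigma(i)$ is uniform. Given in addition that $\sigma(i)=k$, the row $X_{iV}$ has law $P_{C_k\cap V}$.

### 2.2 Classification error

Let $\operatorname{Ham}^*(\hat\sigma,\sigma)$ be the Hamming distance minimised over permutations of the labels. The *minimum classification error* is
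$$R=\min_{\hat\sigma}\,N^{-1}\,\mathbb E\operatorname{Ham}^*(\hat\sigma(X),\sigma).$$
The *oracle error* $R_{\rm or}$ is the least probability of error in guessing $\sigma(1)$ from $X$ and all the other labels. With $V=[N]\setminus\{1\}$,
$$R_{\rm or}=\mathbb E\Big[1-\frac1K\int\max_kP_{C_k\cap V}\Big].$$
Randomisation lowers neither quantity.

### 2.3 Consistent estimators

All of $N,K,\mathcal S,f,g$ may depend on a scale parameter, with $N\to\infty$. Constants do not depend on the scale, and asymptotic inequalities are meant for large scales. We write $a\ll b$ for $a=o(b)$, $a\lesssim b$ for $a=O(b)$, $a\asymp b$ for $a=\Theta(b)$, and $a\sim b$ for $a/b\to1$. An estimator is *consistent* if $\mathbb E\operatorname{Ham}^*\ll N$, and *strongly consistent* if $\mathbb E\operatorname{Ham}^*\ll1$.

### 2.4 Information-theoretic divergences

For $0<\alpha<1$, let
$$\psi(\alpha)=-\log\int f^\alpha g^{1-\alpha},\qquad D_\alpha=\frac{\psi(\alpha)}{1-\alpha},\qquad I=D_{1/2},\qquad s=nI.$$
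Thus $D_\alpha$ is the Rényi divergence of $f$ from $g$. We write $D_1=d_{\rm KL}(f\|g)$ for the Kullback–Leibler divergence. The error exponent is
$$\Gamma=\sup_{1/2\le\alpha<1}\Gamma(\alpha),\qquad \Gamma(\alpha)=\frac{1-\alpha}{\alpha}\,\big(nD_\alpha-\log K\big).$$

## 3 Results for general SBMs

### 3.1 General information thresholds

**Theorem 3.1.** *Assume that, for some constant $\alpha_0\in[\frac12,1)$,*
$$n^{-1}\ll I\ll1\qquad\text{and}\qquad nD_{\alpha_0}\ge(2+\Omega(1))\log K.\tag{H}$$
*Then*
$$R=(1+o(1))\,R_{\rm or}\qquad\text{and}\qquad R=e^{-(1+o(1))\Gamma}.$$

*Proof.* The lower bounds are in Appendix B and the upper bounds in Appendix C. They are combined in Section D.1. ∎

For bounded $K$, the second condition in (H) follows from the first, and $\Gamma\sim nI$. In that case the theorem sharpens the error formula of [1] under the same hypotheses.

**Theorem 3.2.** *Let $K\ll N/\log N$, and let $f,g$ be arbitrary.*

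1. *If $\Gamma\ge(1+\Omega(1))\log N$, a strongly consistent estimator exists.*
2. *If $\Gamma\le(1-\Omega(1))\log N$, then $\mathbb P(\operatorname{Ham}^*(\hat\sigma,\sigma)=0)\to0$ for every estimator.*
3. *If $K\le N^{1-\Omega(1)}$, a strongly consistent estimator exists if and only if $NR_{\rm or}\to0$.*

*Proof.* See Section D.2. ∎

**Theorem 3.3.** *Let $K\gg1$ and $n\gg\log K$. Assume that $0<D_1<\infty$ and*
$$\lim_{\alpha\uparrow1}\ \liminf\ D_\alpha/D_1=1,\tag{U}$$
*where the inner limit is over the scale.*

1. *If $nD_1\ge(2+\Omega(1))\log K$, then $R\to0$.*
2. *If $nD_1\le(2-\Omega(1))\log K$, then $R\to1$.*

*Proof.* See Section D.3. ∎

**Remark 3.4.** The constant 2 in (H) cannot be lowered. In the setting of Theorem 3.3, let $nD_1=c\log K$ with $1<c<2$. Then $\Gamma\asymp s\asymp\log K$, and Lemma C.1(b), applied to the true blocks, gives $R_{\rm or}\to0$. Nevertheless $R\to1$.

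Some condition such as (U) is needed in Theorem 3.3. For $f=\operatorname{Ber}(2/n)$ and $g=\delta_0$ we have $D_1=\infty$, but a positive fraction of the nodes is isolated. Then $R_{\rm or}$ stays away from zero, and so does $R$ by Lemma B.2.

**Example 3.5 (Normal interactions).** Let $f=\operatorname{Nor}(\mu,1)$ and $g=\operatorname{Nor}(0,1)$, so that $D_\alpha=\alpha\mu^2/2$. Suppose that $K\gg1$, $n\gg\log K$, and $n\mu^2/2=c\log K$ for a constant $c>0$. Then
$$R=\begin{cases}1-o(1),&c<2,\\ K^{-(\sqrt c-1)^2+o(1)},&2<c\le4,\\ K^{-(c/2-1)+o(1)},&c\ge4.\end{cases}$$
The bounded-$K$ formula $e^{-nI}=K^{-c/2}$ holds in none of these regimes.

**Example 3.6 (Binary interactions).** Let $K=N^{\beta+o(1)}$ with $0\le\beta<1$. Let $f=\operatorname{Ber}(a\frac{\log N}n)$ and $g=\operatorname{Ber}(b\frac{\log N}n)$ with constants $a,b>0$. Taylor's approximation gives $\Gamma=(G+o(1))\log N$, where
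$$G=\sup_{1/2\le\alpha<1}\frac{\alpha a+(1-\alpha)(b-\beta)-a^\alpha b^{1-\alpha}}{\alpha}.$$
Exact recovery is possible for $G>1$ and impossible for $G<1$.

Differentiating in $\alpha$ shows that $G=(\sqrt a-\sqrt b)^2-\beta$ when $\beta\le b-\sqrt{ab}+\frac12\sqrt{ab}\log\frac ab$. Otherwise $G$ is strictly larger. Hence the divergence of order $1/2$ does not by itself determine the threshold.

### 3.2 Polynomial-time algorithm

Our estimator uses a *coarse procedure*, which maps $X_V$ to disjoint sets $A_1^V,\dots,A_K^V\subset V$. It also uses parameters $\alpha\in[\frac12,1)$, $B\ge4$ and $\gamma,\epsilon>0$.

Let $w=\max\{B^{-1},\min\{f/g,B\}\}$ be the clipped likelihood ratio, with $w=1$ where $f=g=0$. Disjoint sets $A_1,\dots,A_K\subset V$ define scores and disjoint *safe regions* in $\mathcal S^V$ by
$$W_k(x)=\prod_{j\in A_k}w(x_j)^\alpha,\qquad S_k=\Big\{W_k>e^{2\gamma s}\max\big(Ke^{-n\psi(\alpha)},\ \max_{l\ne k}W_l\big)\Big\}.\tag{3.1}$$
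Let $S_k^V$ be the regions built from $A^V$. For $V'\subset V$, the *match in $V$* of an index $k$ of $A^{V'}$ is an index $l$ maximising $|A_k^{V'}\cap A_l^V|$. Ties are broken by a fixed rule.

> **Algorithm 1.**
>
> *Step 1: Coarse clustering.* Compute $A^V$ for every $V$ with $|V|\ge N-2$.
>
> Then, for each node $i$, put $V=[N]\setminus\{i\}$ and do the following.
>
> *Step 2: Refinement without node $i$.* Start with empty sets $F_1,\dots,F_K$. For each $j\in V$, put $V'=V\setminus\{j\}$. If $X_{jV'}\in S_k^{V'}$ for some $k$, add $j$ to $F_l$, where $l$ is the match of $k$ in $V$. Afterwards, reset $F_l$ to $A_l^V$ whenever $|F_l\triangle A_l^V|>\epsilon n$.
>
> *Step 3: Classification of node $i$.* If $X_{iV}\in S_k^V$ for some $k$, select this $k$. Otherwise select a $k$ maximising $P_{F_k}(X_{iV})$. Let $\hat\sigma(i)$ be the match of $k$ in $[N]$.

The clipped score decides the clear cases and is insensitive to errors in the coarse clustering. The exact likelihood is used only in the remaining cases, which determine the leading constant.

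**Theorem 3.7.** *Assume that $I\ll1$ and $NI\gg K^4$. Run Algorithm 1 with the coarse procedure of Proposition C.4, with $\alpha=\frac12$, and with suitable absolute constants $B,\gamma,\epsilon$. Then its average classification error is $(1+o(1))R$. Given $I$ and the values $f(X_{ij}),g(X_{ij})$, its running time is polynomial in $N$.*

*Proof.* See Section D.1. ∎

For bounded $K$, a larger $I$ can first be reduced to $N^{-1/2}$ by thinning (Section A.1). Both consistency thresholds of [1] are therefore attained in polynomial time for all $f,g$.

## 4 Results for temporal SBMs

Let $f,g$ be the laws on $\{0,1\}^T$ of Markov chains with transition matrices $P,Q$. Assume that $T\gg1$, $\rho T\ll1$, and both chains start in state 1 with probability $O(\rho)$. Let $P_{01}=p\rho$ and $Q_{01}=q\rho$, where $p,q>0$ and $P_{11},Q_{11}\in(0,1)$ are constants. The expansion in [1, Section F.1] gives $\psi(\alpha)=(\phi(\alpha)+o(1))\rho T$ uniformly in $\alpha\in(0,1)$, where
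$$\phi(\alpha)=\alpha p+(1-\alpha)q-p^\alpha q^{1-\alpha}\,\frac{P_{10}^\alpha Q_{10}^{1-\alpha}}{1-P_{11}^\alpha Q_{11}^{1-\alpha}}.$$

**Corollary 4.1.** *Let $K=N^{\beta+o(1)}$ with $0\le\beta<1$, and let $\rho=\frac{\log N}{nT}$. Put*
$$G=\sup_{1/2\le\alpha<1}\frac{\phi(\alpha)-(1-\alpha)\beta}{\alpha}.$$
*Strong consistency is possible if $G>1$ and impossible if $G<1$. If $G>1$ and $K$ is bounded, it is achieved in polynomial time.*

*Proof.* Here $I\ll1$ and $\Gamma=(G+o(1))\log N$. Apply Theorems 3.2 and 3.7. ∎

The algorithmic result for this model in [1] requires $p\ne q$ and $P_{11}^3<Q_{11}<P_{11}^{1/3}$. Neither condition is needed here.

## 5 Technical comparison with related work

**Precision.** The error formulas in [1, 6, 14, 22, 24] determine the exponent only. The sharpest oracle comparisons we know are those of Zhou and Li [26] and Zhou [25]. They hold up to a constant factor, for binary interactions with fixed $K$ and comparable link probabilities. Theorem 3.1 gives the ratio 1, with matching upper and lower bounds. On the other hand, [14, 25, 26] allow inhomogeneous and unknown parameters, which we do not.

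**Number of blocks.** The finite-sample upper bound of [1] is informative only when $nI\gtrsim K^2\log K$. The condition $nI\gg\log K$ of [24] reaches the exact recovery threshold only when $K=N^{o(1)}$. For $K=N^\beta$, Example 3.6 supplies the sharp constant that the bounds of [3] leave open. The location of the transition in Theorem 3.3 is what one would expect from [2] and from the single-community threshold $nD_1=2\log(N/n)$ of [10]. Its main role here is to show that (H) is sharp.

**Methods.** Several ingredients are borrowed.

- The exponent $\Gamma$ has the form of Gallager's random coding exponent [5], and Lemma B.1 adapts the tilting argument of Shannon, Gallager and Berlekamp [19].
- The safe regions combine Forney's decoding with erasures [4] and Huber's clipping [12].
- Leave-one-out refinement followed by matching comes from [6].
- Proposition C.3 follows the dense-subset search of [10], and Proposition C.4 the method of Guédon and Vershynin [8].
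- Reduction to a single node is used in [1, 24]. To avoid losing a constant in it, we use the exponential mechanism of McSherry and Talwar [15].
- The converse in Theorem 3.3 is a mutual information argument in the spirit of [17, 18].

The main new step is Lemma C.1(c) and its use in Proposition C.2. It compares the estimated and the true experiment on the exponentially rare set where errors occur. This identifies the leading constant without any sharp large deviation estimate.

## 6 Conclusions and future work

Under (H), community recovery is asymptotically exactly as accurate as classifying one node whose peers are labelled. With many blocks, the accuracy depends on a whole family of Rényi divergences.

Outside the range $NI\gg K^4$, our estimator relies on exhaustive search. We have not determined the consistency threshold for $K\gg1$ when (U) fails, the exact recovery threshold for $n\lesssim\log N$, or the leading constant of $R$ when $I$ does not vanish. Unknown or inhomogeneous interaction distributions are also left for future work.

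## Appendix A: Preliminaries

### A.1 Elementary facts

We use three standard inequalities (see [20]).

- *Chernoff.* A binomial variable with mean $\mu$ deviates from it by more than $\xi\mu$, $\xi\le1$, with probability at most $2e^{-\xi^2\mu/3}$. It is below $\mu/2$ with probability at most $e^{-\mu/8}$.
- *Bernstein.* A sum of independent centred variables bounded by $b$, with total variance at most $v$, exceeds $t>0$ with probability at most $\exp(-t^2/(2v+2bt/3))$.
- *Grothendieck* [7]. If $Y$ is a real matrix and $Z\succeq0$ has unit diagonal, then $|\langle Y,Z\rangle|\le2\|Y\|_{\infty\to1}$. Here $\|Y\|_{\infty\to1}$ is the maximum of $u^\top Yv$ over sign vectors $u,v$.

Put $h=\int(\sqrt f-\sqrt g)^2=2(1-e^{-I/2})$. Then $h\le I$, and $h\sim I$ when $I\ll1$.

The function $\psi$ is nonnegative and concave. Hence $\psi(\alpha)/\alpha$ is nonincreasing and $D_\alpha$ is nondecreasing. Jensen's inequality gives $D_\alpha\le D_1$. Since $\Gamma(\alpha)=n\psi(\alpha)/\alpha-\frac{1-\alpha}\alpha\log K$, we have for $\frac12\le\alpha<1$ and $0<\theta\le\frac12$
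$$\psi(\alpha)\le\alpha I,\qquad s-\log K\le\Gamma\le s,\tag{A.1}$$
$$\Gamma\le\max_{1/2\le\alpha\le1-\theta}\Gamma(\alpha)+2\theta\log K,\tag{A.2}$$
$$\Gamma\le\max\{nD_{2/3}-\log K,\ \tfrac12nD_{2/3}\}.\tag{A.3}$$
For (A.2), bound $\Gamma(\alpha)$ by $n\psi(1-\theta)/(1-\theta)$ when $\alpha\ge1-\theta$. For (A.3), use the same bound with $\theta=\frac13$, and use $\Gamma(\alpha)\le(nD_{2/3}-\log K)_+$ when $\alpha\le\frac23$.

Under (H), (A.1) gives $\log K\le\frac12nD_{\alpha_0}\lesssim s$. Also $\Gamma\ge\Gamma(\alpha_0)\ge\frac{1-\alpha_0}{2\alpha_0}s$. Thus (H) implies $\Gamma\asymp s$ and
$$1\ll s\ll n,\qquad\log K\lesssim s.\tag{A.4}$$

*Thinning* retains each interaction independently with probability $u$, and otherwise replaces it by a new symbol. The result is a homogeneous SBM in which $1-e^{-\psi(\alpha)}$ and $D_1$ are multiplied by $u$. Thinning can reduce $I$ to any smaller value, and it cannot decrease $R$.

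### A.2 Clipped likelihood ratios

**Lemma A.1.** *Let $B\ge4$ and $I\le\frac15$. For $\frac12\le\alpha<1$,*
$$\max\Big\{\int w^\alpha g,\ \int w^{\alpha-1}f\Big\}\le\exp\big(-\psi(\alpha)+5B^{\alpha-1}I\big).\tag{A.5}$$
*There is a constant $c_B$, depending only on $B$, such that for $p\in\{f,g\}$ and $|t|\le2$,*
$$\int w^tp\le e^{c_BI},\qquad\Big|\int p\log w\Big|\le c_BI,\qquad\int p\log^2w\le c_BI.\tag{A.6}$$

*Proof.* On the clipped set $\{f>Bg\}\cup\{g>Bf\}$ we have $\max(f,g)\le4(\sqrt f-\sqrt g)^2$.

The function $w^\alpha g$ is at most $f^\alpha g^{1-\alpha}$ except on $\{g>Bf\}$, where it equals $B^{-\alpha}g$. Likewise $w^{\alpha-1}f\le f^\alpha g^{1-\alpha}$ except on $\{f>Bg\}$, where it equals $B^{\alpha-1}f$. Both integrals are therefore at most $e^{-\psi(\alpha)}+4B^{\alpha-1}I$. Since $e^{\psi(\alpha)}\le e^{1/5}\le\frac54$, (A.5) follows.

For $\varphi\in C^2[B^{-1},B]$ and $p\in\{f,g\}$ we have, pointwise,
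$$\big|(\varphi(w)-\varphi(1))p-\varphi'(1)(f-g)\big|\le c\,(\sqrt f-\sqrt g)^2,$$
where $c$ depends only on $B$ and on bounds for $\varphi',\varphi''$. Indeed, on the clipped set the left side is $O(f+g)$. Elsewhere $f=wg$, so the left side is $O((w-1)^2)g$ by Taylor's formula, while $(\sqrt f-\sqrt g)^2=(\sqrt w-1)^2g$.

Integrating gives $|\int\varphi(w)p-\varphi(1)|\le cI$. Apply this to $w^t$, $\log w$ and $\log^2w$. ∎

## Appendix B: Proof of the lower bounds

### B.1 The oracle error

Consider $K$ independent samples of size $m$. One of them, with a uniformly random index, is drawn from $f$, and the others from $g$. Let $r_m$ be the least probability of error in identifying this index. If all blocks have at most $m$ nodes, the oracle's problem arises from this one by discarding observations. Its conditional error is then at least $r_m$.

**Lemma B.1.** *Let $\Lambda$ satisfy $1\ll\Lambda\ll n$ and $s+\log K\lesssim\Lambda$. Then $r_m\ge e^{-\Gamma-o(\Lambda)}$ whenever $m\sim n$, and $R_{\rm or}\ge e^{-\Gamma-o(\Lambda)}$.*

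*Proof.* Since $\log K\ll n$, there is $m\sim n$ such that all blocks have at most $m$ nodes with probability $1-o(1)$. It thus suffices to bound $r_m$.

Let $F=f^{\otimes m}$ and $G=g^{\otimes m}$, and let $L\in[-\infty,\infty]$ be the log-likelihood ratio of a sample. An optimal rule picks a sample with the largest $L$, breaking ties uniformly. Hence, for every real $t$,
$$r_m\ge\tfrac12F(L\le t)\big(1-(1-G(L\ge t))^{K-1}\big)\ge\tfrac18F(L\le t)\min\{1,KG(L\ge t)\}.\tag{B.1}$$

Fix $\theta\in(0,\frac12)$. For $\alpha\in[\frac12,1-\theta]$, put $f_\alpha=e^{\psi(\alpha)}f^\alpha g^{1-\alpha}$ and $\ell_\alpha=\int f_\alpha\log(f/g)$. Define
$$a=d_{\rm KL}(f_\alpha\|f)=\psi(\alpha)-(1-\alpha)\ell_\alpha,\qquad b=d_{\rm KL}(f_\alpha\|g)=\psi(\alpha)+\alpha\ell_\alpha.$$
These are nonnegative and continuous in $\alpha$, and $\alpha a+(1-\alpha)b=\psi(\alpha)$.

Under $f_\alpha^{\otimes m}$, the variable $L$ has mean $m\ell_\alpha$ and some variance $v$. Uniformly in $x>0$ and $\alpha\in[\frac12,1-\theta]$ we have $x^\alpha\log^2x\le c_\theta(\sqrt x-1)^2$. Since $I\ll1$, this gives $v\le c_\theta e^{\psi(\alpha)}mh=O(s)$.

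Let $t$ be a median of $L$ under $f_\alpha^{\otimes m}$. By Chebyshev's inequality, each of $\{L\le t\}$ and $\{L\ge t\}$ meets $\{|L-m\ell_\alpha|\le2\sqrt v\}$ in a set of $f_\alpha^{\otimes m}$-probability at least $\frac14$. On the support of $f_\alpha^{\otimes m}$, the relative densities of $F$ and $G$ are $e^{(1-\alpha)L-m\psi(\alpha)}$ and $e^{-\alpha L-m\psi(\alpha)}$. Therefore
$$F(L\le t)\ge\tfrac14e^{-ma-2(1-\alpha)\sqrt v},\qquad G(L\ge t)\ge\tfrac14e^{-mb-2\alpha\sqrt v}.$$
By (B.1),
$$-\log r_m\le ma+(mb-\log K)_++O(1+\sqrt s).\tag{B.2}$$

Put $\Gamma_m(\alpha)=(m\psi(\alpha)-(1-\alpha)\log K)/\alpha$. By (A.1), $\Gamma_m(\alpha)\le\Gamma+o(\Lambda)$ uniformly in $\alpha$. We choose $\alpha$ as follows.

- If $mb\ge\log K$ at $\alpha=\frac12$, take $\alpha=\frac12$. The first two terms of (B.2) sum to $\Gamma_m(\frac12)$.
- If $mb=\log K$ at some $\alpha$, take that value. They sum to $\Gamma_m(\alpha)$.
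- Otherwise $mb<\log K$ throughout, and we take $\alpha=1-\theta$. They sum to $ma\le m\psi(\alpha)/\alpha\le\Gamma_m(\alpha)+2\theta\log K$.

Thus $-\log r_m\le\Gamma+2\theta\log K+o(\Lambda)$. Since $\theta$ is arbitrary, the claim follows. ∎

### B.2 Reduction to a single node

The oracle error is not automatically a lower bound for $R$, because the optimal permutation depends on the label being guessed. The next lemma controls this dependence.

**Lemma B.2.** *For all $f,g$ and $3/n\le\lambda\le1$,*
$$R_{\rm or}\le e^\lambda\Big(1+\frac{8\log K}{\lambda n}\Big)R+2Ke^{-\lambda n/8}.$$
*In particular, if $\log K\lesssim\Lambda\ll n$, then $R_{\rm or}\le(1+o(1))R+e^{-\omega(\Lambda)}$.*

*Proof.* Let $\hat\sigma$ be an estimator with blocks $\hat C_l$, and put $L=\operatorname{Ham}^*(\hat\sigma,\sigma)$. For $i\in\hat C_l$, guess the label $k$ with probability proportional to $\exp(\lambda|(\hat C_l\cap C_k)\setminus\{i\}|)$. This guess uses only $X$ and the labels of the other nodes. Hence the expected total number of wrong guesses is at least $NR_{\rm or}$.

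Condition on $(\sigma,X)$, and suppose that all true blocks have at least $n/2$ nodes. This fails with probability at most $Ke^{-n/8}$.

Fix $l$. Put $a_k=|\hat C_l\cap C_k|$, $a^*=\max_ka_k$, and $p_k=e^{\lambda a_k}/\sum_{k'}e^{\lambda a_{k'}}$. A node of $\hat C_l\cap C_k$ is guessed wrongly with probability
$$\frac{1-p_k}{1-p_k+e^{-\lambda}p_k}\le e^\lambda(1-p_k).$$
So the expected number of wrong guesses in $\hat C_l$ is at most $e^\lambda(|\hat C_l|-a^*+x_l)$, where $x_l=\sum_kp_k(a^*-a_k)$. The terms $|\hat C_l|-a^*$ sum over $l$ to at most $L$.

Call $l$ *clear* if the largest $a_k$ exceeds all the others by at least $n/4$. Since $p_k\le e^{-\lambda(a^*-a_k)}$, a clear index satisfies
$$x_l\le K\sup_{y\ge n/4}ye^{-\lambda y}\le K\lambda^{-1}e^{-\lambda n/8}.$$
By the same bound on $p_k$, every index satisfies $x_l\le-\lambda^{-1}\sum_kp_k\log p_k\le\lambda^{-1}\log K$.

If $l$ is not clear, then for every $k$,
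$$|\hat C_l\triangle C_k|\ge|C_k|-a_k+\max_{k'\ne k}a_{k'}\ge n/4.$$
Along an optimal permutation these symmetric differences sum to $2L$. Hence at most $8L/n$ indices are not clear. Altogether,
$$NR_{\rm or}\le e^\lambda\Big(1+\frac{8\log K}{\lambda n}\Big)\mathbb EL+e^\lambda K^2\lambda^{-1}e^{-\lambda n/8}+NKe^{-n/8}.$$
Dividing by $N$ gives the first claim. For the second, take $\lambda=\sqrt{\Lambda/n}$. ∎

## Appendix C: Accuracy of Algorithm 1

### C.1 Single node label estimation

Assume (A.4) and fix a constant $\gamma>0$. Choose constants $\theta\in(0,\frac12]$, $B\ge4$ and $\epsilon\in(0,\frac1{10}]$, in this order, so that
$$2\theta\log K\le\tfrac14\gamma s,\qquad20B^{-\theta}\le\tfrac14\gamma,\qquad(6+c_B)\epsilon\le\tfrac14\gamma.\tag{C.1}$$
Let $\alpha$ maximise $\Gamma(\cdot)$ on $[\frac12,1-\theta]$. By (A.2), $\Gamma(\alpha)\ge\Gamma-\gamma s/4$.

**Lemma C.1.** *Let $A_1,\dots,A_K\subset V$ be disjoint sets with sizes in $[(1-\epsilon)n,(1+\epsilon)n]$, and define $S_1,\dots,S_K$ by (3.1). Let $k\in[K]$, and let $C,C'\subset V$ satisfy $|C\triangle A_k|\le\epsilon n$ and $|C'\triangle A_k|\le\epsilon n$. Then, for large scales and uniformly in these choices:*

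*(a) $P_C(\bigcup_{l\ne k}S_l)\le e^{-\Gamma-\gamma s}$;*

*(b) $P_C(S_k^c)\le e^{-\Gamma+3\gamma s}$;*

*(c) $\int_{S_k^c}|P_C-P_{C'}|\le e^{-\Gamma+3\gamma s}\sqrt{|C\triangle C'|\,I}$.*

*Proof.* Put $z=e^{-n\psi(\alpha)}$, $M=Kz$ and $\varrho=(1-\alpha)/\alpha\in(0,1]$. Then $M^\varrho z=e^{-\Gamma(\alpha)}$.

Let $\Delta=(C\triangle A_k)\cup(C'\triangle A_k)$, so that $|\Delta|\le2\epsilon n$. Factorise $W_l=U_lW_l'$, where $U_l$ is the product over $A_l\cap\Delta$. Under both $P_C$ and $P_{C'}$, the coordinates outside $\Delta$ have density $f$ on $A_k$ and $g$ elsewhere. With $\kappa=3\epsilon+10B^{-\theta}$, (A.5) and (A.1) give
$$\mathbb EW_l'\le ze^{\kappa s}\quad(l\ne k),\qquad\mathbb E(W_k')^{-\varrho}\le ze^{\kappa s}.$$

Condition on $x_\Delta$ and $W_k'$, and put $\bar U=K^{-1}\sum_{l\ne k}U_l$. The sum $\Sigma=\sum_{l\ne k}W_l$ has conditional mean at most $Me^{\kappa s}\bar U$. On $\bigcup_{l\ne k}S_l$ we have $\Sigma>e^{2\gamma s}\max(M,W_k)$. On $S_k^c$ we have $M+\Sigma\ge e^{-2\gamma s}W_k$. By Markov's inequality, the conditional probabilities of these two events are at most
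$$e^{(\kappa\mp2\gamma)s}(1+\bar U)\min\{1,M/W_k\},$$
with the minus sign for the first event and the plus sign for the second.

Bound the minimum by $(M/W_k)^\varrho$ and average over $W_k'$. With $\Xi=(1+\bar U)U_k^{-\varrho}$, this gives
$$P_C\Big(\bigcup_{l\ne k}S_l\,\Big|\,x_\Delta\Big)\le e^{-\Gamma(\alpha)+(2\kappa-2\gamma)s}\,\Xi,\qquad P_C(S_k^c\mid x_\Delta)\le e^{-\Gamma(\alpha)+(2\kappa+2\gamma)s}\,\Xi.\tag{C.2}$$

Each of $U_k^{-\varrho}$ and $U_lU_k^{-\varrho}$, $l\neq k$, is a product of at most $2\epsilon n$ independent factors $w(x_j)^t$ with $|t|\le1$. By (A.6) and Minkowski's inequality, $\|\Xi\|_2\le2e^{c_B\epsilon s}$ under both $P_C$ and $P_{C'}$. By (C.1) and $s\gg1$,
$$4e^{-\Gamma(\alpha)+2\kappa s+c_B\epsilon s}\le e^{-\Gamma+\gamma s}.\tag{C.3}$$
Averaging (C.2) now proves (a) and (b).

For (c), let $p,p'$ be the densities of $x_\Delta$ under $P_C,P_{C'}$. The two product laws agree outside $\Delta$. Hence, by (C.2) and the Cauchy–Schwarz inequality,
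$$\begin{aligned}\int_{S_k^c}|P_C-P_{C'}|&=\int P_C(S_k^c\mid x_\Delta)\,|p-p'|\\&\le e^{-\Gamma(\alpha)+(2\kappa+2\gamma)s}\,\big\|\Xi(\sqrt p+\sqrt{p'})\big\|_2\,\big\|\sqrt p-\sqrt{p'}\big\|_2.\end{aligned}$$
The first norm is at most $4e^{c_B\epsilon s}$. The square of the second equals $2(1-e^{-|C\triangle C'|I/2})\le|C\triangle C'|I$. Now (C.3) gives (c). ∎

### C.2 Analysis of the refinement

Let $\mathcal G^V$ be the event that, for some permutation $\tau_V$ and all $k$,
$$\big||C_k\cap V|-n\big|\le\epsilon n/2,\qquad\big|A_k^V\triangle(C_{\tau_V(k)}\cap V)\big|\le\epsilon n/2.$$
This event, and the then unique $\tau_V$, are determined by $(\sigma_V,X_V)$. Call a coarse procedure *$\epsilon$-accurate* if $\mathbb P(\mathcal G^V)\ge1-e^{-\omega(s)}$ uniformly over $|V|\ge N-2$.

**Proposition C.2.** *Assume (A.4) and $\Gamma\ge12\gamma s$, and choose the parameters as in Section C.1. With an $\epsilon$-accurate coarse procedure, Algorithm 1 satisfies*
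$$N^{-1}\mathbb E\operatorname{Ham}^*(\hat\sigma,\sigma)\le\min\big\{R_{\rm or}+2e^{-\Gamma-\gamma s},\ 2e^{-\Gamma+3\gamma s}\big\}.$$

*Proof.* (i) *Matching.* Let $V'\subset V$, and suppose that $\mathcal G^V\cap\mathcal G^{V'}$ holds. The overlap $|A_k^{V'}\cap A_l^V|$ is at least $(1-\frac32\epsilon)n$ if $\tau_{V'}(k)=\tau_V(l)$, and at most $\epsilon n$ otherwise. So the match $l$ of $k$ satisfies $\tau_V(l)=\tau_{V'}(k)$.

(ii) *Step 2.* Fix $i$ and $V=[N]\setminus\{i\}$. On $\mathcal G^V$, put $d_l=|F_l\triangle(C_{\tau_V(l)}\cap V)|$. Call $j\in V$ *misplaced* unless it is added to the set $F_l$ with $\tau_V(l)=\sigma(j)$.

Let $V'=V\setminus\{j\}$. By (i), on $\mathcal G^V\cap\mathcal G^{V'}$ the node $j$ is misplaced only if $X_{jV'}\notin S_k^{V'}$ for $k=\tau_{V'}^{-1}(\sigma(j))$. Conditioning on $(\sigma_{V'},X_{V'},\sigma(j))$ and applying Lemma C.1(b), we get
$$\mathbb P(\mathcal G^V,\ j\text{ misplaced})\le e^{-\omega(s)}+e^{-\Gamma+3\gamma s}\le2e^{-\Gamma+3\gamma s}.$$

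Before the resets, $\sum_ld_l$ is at most twice the number of misplaced nodes. A reset changes $d_l$ from more than $\epsilon n/2$ to at most $\epsilon n/2$. Hence the final sets satisfy $|F_l\triangle A_l^V|\le\epsilon n$ and
$$\mathbb E\Big[1_{\mathcal G^V}\,\frac IK\sum_ld_l\Big]\le4se^{-\Gamma+3\gamma s}.\tag{C.4}$$

(iii) *Step 3.* Condition on $(\sigma_V,X_V)$ in $\mathcal G^V$, and rename the true labels so that $\tau_V$ is the identity. The sets $F_k$ and $S_k=S_k^V$ are now fixed, and $\sigma(i)$ is uniform. For a rule $\chi:\mathcal S^V\to[K]$, put
$$r(\chi)=\frac1K\sum_kP_{C_k\cap V}(\chi\ne k),\qquad\tilde r(\chi)=\frac1K\sum_kP_{F_k}(\chi\ne k).$$

Call $\chi$ *guarded* if $\chi=k$ on $S_k$ for every $k$. For such a rule $\{\chi\ne k\}\subset S_k^c$. Lemma C.1(c) therefore gives
$$|r(\chi)-\tilde r(\chi)|\le J,\qquad J=e^{-\Gamma+3\gamma s}\,\frac1K\sum_k\sqrt{d_kI}.$$

The rule $\hat\chi$ of Step 3 minimises $\tilde r$ among guarded rules, because it maximises $P_{F_k}$ pointwise outside $\bigcup_kS_k$. Let $\chi^*$ be the guarded rule that agrees with a minimiser of $r$ outside $\bigcup_kS_k$. By Lemma C.1(a), $r(\chi^*)\le\min r+e^{-\Gamma-\gamma s}$. It follows that
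$$r(\hat\chi)\le\tilde r(\hat\chi)+J\le\tilde r(\chi^*)+J\le\min r+e^{-\Gamma-\gamma s}+2J.$$

The mean of $\min r$ is $R_{\rm or}$. By Jensen's inequality, (C.4) and $\Gamma\ge12\gamma s$,
$$\mathbb E[1_{\mathcal G^V}J]\le2\sqrt s\,e^{-\frac32(\Gamma-3\gamma s)}\le2\sqrt s\,e^{-\Gamma-\frac32\gamma s}\ll e^{-\Gamma-\gamma s}.$$
Lemma C.1(b) also gives $r(\hat\chi)\le e^{-\Gamma+3\gamma s}$.

(iv) *Conclusion.* By (i), on $\mathcal G^{[N]}\cap\mathcal G^V$ we have $\tau_{[N]}(\hat\sigma(i))=\sigma(i)$ whenever $\hat\chi$ is correct. The permutation $\tau_{[N]}$ does not depend on $i$. For each $i$, the event $\mathcal G^{[N]}\cap\mathcal G^V$ fails with probability $e^{-\omega(s)}$, which is negligible because $\Gamma\le s$. Averaging over $i$ proves both bounds. ∎

### C.3 Coarse clustering

In both proofs below, $\xi\le\epsilon/10$ is a positive constant, and we write $C_k$ for $C_k\cap V$. By (A.4), all block sizes lie in $[(1-\xi)n,(1+\xi)n]$ except with probability $2Ke^{-\Omega(n)}=e^{-\omega(s)}$. We condition on such a labelling.

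**Proposition C.3.** *Under (H), an $\epsilon$-accurate coarse procedure exists for every constant $\epsilon\in(0,\frac1{10}]$.*

*Proof.* In this proof $\alpha=\alpha_0$, and the clipping level $B$ is chosen independently of Section C.1. Put
$$m=\lfloor(1-\xi)n\rfloor,\qquad\tilde D=D_\alpha-\frac{5B^{\alpha-1}I}{1-\alpha}.$$
By (H) and $I\le D_\alpha$, we can take $\xi$ small and $B$ large so that, for a constant $c>0$,
$$\tfrac12m\tilde D-\log K\ge cs.\tag{C.5}$$

Let $\mu=\int f\log w$ and $y=\log w-\mu$. Jensen's inequality and (A.5) give $(\alpha-1)\mu\le-(1-\alpha)\tilde D$, that is, $\mu\ge\tilde D$. Hence, by Lemma A.1,
$$\int e^{\alpha y}g\le e^{-(1-\alpha)\tilde D-\alpha\mu}\le e^{-\tilde D},\qquad\int e^{\alpha y}f\le e^{2c_BI}.\tag{C.6}$$

Fix a constant $\zeta\in(0,1)$ with $(2+c_B)\zeta\le c\xi/2$. Let $Y(A)$ be the sum of $y(X_{ij})$ over the pairs in a node set $A$. Call $A$ *cohesive* if $|A|=m$ and $Y(A)\ge-\zeta ns$. The procedure outputs $K$ disjoint cohesive sets if such a family exists, and empty sets otherwise.

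(i) *Subsets of blocks.* For $A\subset C_k$, the sum $Y(A)$ has independent, centred, bounded terms of total variance at most $c_Bns$. By Bernstein's inequality and a union bound over at most $K4^n$ sets,
$$|Y(A)|\le\zeta^2ns\quad\text{for all $k$ and all }A\subset C_k\tag{C.7}$$
holds with probability $1-e^{-\Omega(ns)}$. On this event every $m$-subset of a block is cohesive, so the required family exists.

(ii) *Mixed sets.* Let $|A|=m$, and suppose that $d=m-\max_k|A\cap C_k|$ exceeds $\xi n$. Call a block *heavy* if it contains more than $\zeta n$ nodes of $A$. There are at most $1/\zeta$ heavy blocks. Let $Y'(A)$ be the sum over those pairs of $A$ that do not lie inside a heavy block. On the event (C.7), a cohesive $A$ has $Y'(A)\ge-2\zeta ns$.

Each node of $A$ has at least $d$ nodes of $A$ outside its block. So $Y'(A)$ involves at least $md/2$ inter-block pairs. It involves at most $\zeta n^2/2$ intra-block pairs. By (C.6) and Markov's inequality,
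$$\mathbb P\big(Y'(A)\ge-2\zeta ns\big)\le\exp\big((2+c_B)\zeta ns-\tfrac12md\tilde D\big).$$

Since $\binom Nd\le K^d(en/d)^d\le K^de^n$, at most $K4^n\binom Nd\le Ke^{3n}K^d$ sets $A$ have a given value of $d$. By (C.5), the sum of the above probabilities over all mixed sets is at most
$$nKe^{3n}e^{-c\xi ns/2}=e^{-\Omega(ns)}.$$

(iii) *Conclusion.* With probability $1-e^{-\Omega(ns)}$, each output set has at least $m-\xi n$ nodes in one block. Two disjoint output sets cannot share this block, because $2(m-\xi n)>(1+\xi)n$. Each output set differs from its block in at most $4\xi n+1\le\epsilon n/2$ nodes. ∎

**Proposition C.4.** *If $I\ll1$ and $NI\gg K^4$, there is a polynomial-time coarse procedure that is $\epsilon$-accurate for every constant $\epsilon\in(0,\frac1{10}]$.*

*Proof.* The hypotheses give $s\gg K^3$, so (A.4) holds.

(i) *Semidefinite program.* Put $y=(f-g)/(f+g)\in[-1,1]$ and $\nu=\frac12\int(f-g)^2/(f+g)$, with $0/0=0$. Then
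$$\int yf=\nu,\qquad\int yg=-\nu,\qquad\int y^2(f+g)=2\nu,\qquad h/2\le\nu\le h.$$
Let $Y_{ij}=y(X_{ij})$ for distinct $i,j\in V$, and $Y_{ii}=0$. Let $\hat Z$ maximise $\langle Y,Z\rangle$, up to additive error 1, over positive semidefinite matrices with unit diagonal and nonnegative entries. It can be computed in polynomial time.

The matrix $Z^*_{ij}=1(\sigma(i)=\sigma(j))$ is feasible, and feasible matrices have entries in $[0,1]$. Writing $\|\cdot\|_1$ for the entrywise norm, Grothendieck's inequality gives
$$\nu\|\hat Z-Z^*\|_1=\langle\mathbb EY,Z^*-\hat Z\rangle\le1+\langle Y-\mathbb EY,\hat Z-Z^*\rangle\le1+4\|Y-\mathbb EY\|_{\infty\to1}.$$

For sign vectors $u,v$, the form $u^\top(Y-\mathbb EY)v$ is a sum of independent centred terms bounded by 4, with total variance at most $4N^2\nu$. Since $N\nu\gg1$, it exceeds $6N\sqrt{N\nu}$ with probability at most $e^{-4N}$. A union bound over $u,v$ shows that, with probability at least $1-e^{-N}=1-e^{-\omega(s)}$,
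$$\|\hat Z-Z^*\|_1\lesssim N^2/\sqrt{NI}\ll n^2.$$

(ii) *Rounding.* Put $T_i=\{j:\hat Z_{ij}>\frac12\}$. Call $i$ *good* if $|T_i\triangle C_{\sigma(i)}|\le n/10$. The number $b$ of other nodes is at most $20\|\hat Z-Z^*\|_1/n\ll n$.

Let $A(i)=\{j:|T_i\triangle T_j|\le n/5\}$. By the triangle inequality, $A(i)$ contains good nodes of at most one block. If $i$ is good, it contains all good nodes of the block of $i$.

Repeat the following $K$ times: choose the $A(i)$ with the most unused nodes, and output those nodes. At every stage some block has all its good nodes unused, so the output has at least $(1-\xi)n-b$ nodes. It therefore contains all but $2\xi n+2b$ nodes of one block, and at most $b$ other nodes. That block has too few nodes left to be selected again. Each symmetric difference is at most $2\xi n+3b\le\epsilon n/2$. ∎

## Appendix D: Proofs of the main theorems

### D.1 Proof of Theorems 3.1 and 3.7

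Assume (H), so that (A.4) holds and $\Gamma\asymp s$. Lemmas B.1 and B.2 with $\Lambda=s$ give
$$R_{\rm or}\ge e^{-\Gamma-o(s)},\qquad R\ge(1-o(1))R_{\rm or}.$$
For every sufficiently small constant $\gamma>0$, Propositions C.2 and C.3 give
$$R\le R_{\rm or}+2e^{-\Gamma-\gamma s}=(1+o(1))R_{\rm or},\qquad R\le2e^{-\Gamma+3\gamma s}.$$
Since $\gamma$ can be arbitrarily small, Theorem 3.1 follows.

Under the hypotheses of Theorem 3.7 we have $\log K\ll s$. So (H) holds with $\alpha_0=\frac12$, and $\Gamma\sim s$. In (C.1) we may take $\gamma=\frac1{13}$ and $\theta=\frac12$. Then $\alpha=\frac12$, and $B,\epsilon$ are absolute constants. Propositions C.2 and C.4 bound the error by $(1+o(1))R_{\rm or}\sim R$. The algorithm calls the coarse procedure $O(N^2)$ times, and its other steps take polynomial time. ∎

### D.2 Proof of Theorem 3.2

*Part 1.* By passing to subsequences, we may assume that $I\ll1$ or $I=\Omega(1)$. In the second case, thin the data until $I=\sqrt{\log N/n}$. The thinned model has $\Gamma\ge s-\log K\gg\log N$. So we may assume that $I\ll1$.

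Now $s\ge\Gamma\gg1$ and $\Gamma\ge(1+\Omega(1))\log K$. By (A.3), (H) holds with $\alpha_0=\frac23$. Theorem 3.1 gives $NR\to0$.

*Part 2.* Here $s\le\Gamma+\log K\le2\log N$, so Lemma B.1 applies with $\Lambda=\log N$. Fix a set $U$ of $\lceil N/\log^2N\rceil$ nodes, and put $V=[N]\setminus U$. For $i\in U$, let $k_i$ maximise $P_{C_k\cap V}(X_{iV})$.

Given $\sigma_V$, the events $\{k_i\ne\sigma(i)\}$, $i\in U$, are independent and have a common probability $r$. With probability $1-o(1)$ over $\sigma_V$, all the sets $C_k\cap V$ have at most $m$ nodes for a suitable $m\sim n$. Then $r\ge r_m\ge N^{-1+\Omega(1)}$. Condition on such a $\sigma_V$. With probability $1-o(1)$, at least $|U|r/2\gg1$ nodes have $k_i\ne\sigma(i)$.

Moving such a node to block $k_i$ does not decrease the likelihood of $X_{iV}$. It multiplies the likelihood of the interactions inside $U$ by some factor $Y_i$. Let $d_i$ count the other nodes of $U$ with label $\sigma(i)$ or $k_i$. Given $\sigma$ and the interactions between $U$ and $V$,
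$$\mathbb EY_i\le1,\qquad\mathbb E\sqrt{Y_i}=e^{-d_iI/2}.$$
Hence $\mathbb E(1-\sqrt{Y_i})^2\le d_iI$, and $\mathbb P(Y_i<\frac14)\le4d_iI$.

Given $(\sigma_V,\sigma(i),k_i)$, the mean of $d_i$ is at most $2|U|/K$. So the expected number of nodes with $k_i\ne\sigma(i)$ and $Y_i<\frac14$ is at most
$$|U|r\cdot8s|U|/N\ll|U|r.$$
By Markov's inequality, the number of nodes that can be moved while retaining at least a quarter of the likelihood tends to infinity in probability.

With probability $1-o(1)$, all blocks have at least three nodes. These moves then produce distinct partitions into $K$ nonempty blocks, each with the same prior probability as the true one. So the posterior probability $\Pi$ of the true partition tends to zero in probability.

For any estimator and any $\eta>0$, conditioning on $X$ shows that
$$\mathbb P(\operatorname{Ham}^*(\hat\sigma,\sigma)=0)\le\eta+\mathbb P(\Pi>\eta).$$
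The claim follows.

*Part 3.* If $NR\to0$, then Lemma B.2 with $\Lambda=\log N$ gives $NR_{\rm or}\to0$.

Conversely, let $NR_{\rm or}\to0$. By passing to subsequences, assume that $s\gg\log N$ or $s\lesssim\log N$. In the first case, Part 1 applies by (A.1). In the second case $I\ll1$, and Lemma B.1 forces
$$\Gamma\ge(1-o(1))\log N\ge(1+\Omega(1))\log K.$$
By (A.1) and (A.3), (H) holds. Theorem 3.1 then gives $NR\sim NR_{\rm or}\to0$. ∎

### D.3 Proof of Theorem 3.3

*Part 1.* As before, we may assume that $I\ll1$ or $I=\Omega(1)$. In the first case, (U) provides a constant $\alpha_0$ with $nD_{\alpha_0}\ge(2+\Omega(1))\log K$. Then $s\gtrsim\log K\gg1$ by (A.1), so (H) holds. In the second case, (H) holds after thinning to $I=\sqrt{\log K/n}$. In both cases Theorem 3.1 gives $R\to0$.

*Part 2.* Let $nD_1\le(2-\delta)\log K$ for a constant $\delta>0$. Then $I\le D_1\ll1$. By (U) and (A.1), $h\ge4cD_1$ for a constant $c>0$. Put $\pi_{ij}=\mathbb P(\sigma(i)=\sigma(j)\mid X)$ and $\pi=\pi_{12}$, so that $\mathbb E\pi=1/K$. We first show that
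$$K\,\mathbb E\pi^2\to0.\tag{D.1}$$

(i) *Additional data.* Fix $\eta>0$, and define $t$ by $(1+t)nD_1=(2+\eta)\log K$. Then $tnD_1\ge\delta\log K$. Let $X'$ consist of $\lceil t\rceil$ further copies of $X$, conditionally independent given $\sigma$, each thinned with retention probability $u=t/\lceil t\rceil$.

The pair $(X,X')$ is a homogeneous SBM with Kullback–Leibler divergence $(1+t)D_1$. Its function $\psi$ equals
$$\psi(\alpha)-\lceil t\rceil\log\big(1-u(1-e^{-\psi(\alpha)})\big)\sim(1+t)\psi(\alpha).$$
It thus satisfies (U), and Part 1 gives a consistent estimator based on $(X,X')$.

Given this estimator, $\sigma$ is specified by a permutation, the set of misclassified nodes, and their labels. Its conditional entropy is therefore at most $K\log K+N\log2+o(N)\log K=o(N\log K)$. Writing $\operatorname{MI}$ for mutual information,
$$\operatorname{MI}(\sigma;X,X')\ge(1-o(1))N\log K.\tag{D.2}$$

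(ii) *Upper bound on the information.* Comparison with the law under which all interactions have density $g$ gives $\operatorname{MI}(\sigma;X)\le\binom N2D_1/K$.

Put $p_\pi=\pi f+(1-\pi)g$. The entries of $X'$ are independent given $(\sigma,X)$, so their joint information is at most the sum of their individual informations. Hence
$$\operatorname{MI}(\sigma;X'\mid X)\le t\binom N2\,\mathbb E\big[\pi D_1-d_{\rm KL}(p_\pi\|g)\big].$$
Since $\sqrt{p_\pi}+\sqrt g\le2(\sqrt f+\sqrt g)$,
$$d_{\rm KL}(p_\pi\|g)\ge\int(\sqrt{p_\pi}-\sqrt g)^2\ge\tfrac14\pi^2h\ge c\pi^2D_1.$$
Adding the two bounds,
$$\operatorname{MI}(\sigma;X,X')\le\tfrac12NnD_1\big(1+t-ctK\,\mathbb E\pi^2\big)\le\Big(1+\frac\eta2-\frac{c\delta}2K\,\mathbb E\pi^2\Big)N\log K.$$
Together with (D.2), this gives $\limsup K\,\mathbb E\pi^2\le\eta/(c\delta)$. As $\eta$ is arbitrary, (D.1) follows.

(iii) *From pairs to labels.* Let $\hat\sigma$ be any estimator based on $X$, with nonempty blocks $\hat C_l$. Let $a_l$ count the nodes of $\hat C_l$ that are correct under an optimal permutation. Put $v_{ij}=1/|\hat C_l|$ if $i,j\in\hat C_l$, and $v_{ij}=0$ if $i,j$ lie in different estimated blocks. Then $\sum_{i,j}v_{ij}^2\le K$. By the Cauchy–Schwarz inequality,
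$$\frac1N\Big(\sum_la_l\Big)^2\le\sum_l\frac{a_l^2}{|\hat C_l|}\le K+\sum_{i\ne j}v_{ij}\,1(\sigma(i)=\sigma(j)).$$
Since $v$ is a function of $X$, the mean of the last sum is $\mathbb E\sum_{i\ne j}v_{ij}\pi_{ij}\le N\sqrt{K\,\mathbb E\pi^2}$. By Jensen's inequality and (D.1),
$$(1-R)^2\le n^{-1}+\sqrt{K\,\mathbb E\pi^2}\to0.$$
This proves that $R\to1$. ∎
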